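\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\nf}{\mathfrak{n}}

\title{Monodromy modulo the Johnson filtration is decided by the first Johnson homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banerjee gave a $\pi_1$ obstruction for the monodromy group of a linear system on a surface $X$ to have finite index in the mapping class group. He also stated that this group has finite index in a natural subgroup modulo any given term of the Johnson filtration, once the system is sufficiently ample. We give short proofs. When $b_1(X)=0$, a single explicit mapping class settles all terms of the filtration at once. When $b_1(X)>0$ the second statement can fail, for example on every abelian surface, and we determine exactly when it holds.
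\end{abstract}

\section{Introduction}

Let $X$ be a smooth complex projective surface and $\LL$ an ample line bundle. Let $i:C\to X$ be a smooth member of $|\LL|$, of genus $g$. The family of all smooth members has a monodromy group $\Gamma(X,\LL)\subseteq\Mod(C)$.

Identify $H=H_1(C,\QQ)$ with $H^1(C,\QQ)$ by the intersection form. Put $V=i^*H^1(X,\QQ)$ and $W=V^\perp=\ker(H\to H_1(X,\QQ))$. Following Banerjee \cite{B}, let $\Ac[i_*]$ be generated by the twists about nonseparating curves that are null-homotopic in $X$. Let $\Ac[V]$ be generated by the twists about nonseparating curves with class in $W$. The Johnson filtration is denoted $J_k$, so that $J_1=\II$ is the Torelli group and $J_2$ is the kernel of the Johnson homomorphism.

We prove the two main theorems of \cite{B} in the following form.

\begin{thm}\label{contain}
If $\LL$ is very ample, then $\Gamma(X,\LL)\subseteq\Ac[i_*]$. For any ample $\LL$, the group $\Ac[i_*]$ has infinite index in $\Mod(C)$ provided that $\pi_1X$ is infinite and torsion-free, or that $H^1(X,\QQ)\ne0$.
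\end{thm}

\begin{thm}\label{regular}
Suppose that $H^1(X,\QQ)=0$, so that $\Ac[V]=\Mod(C)$. There is an $r_0$ such that, for all $r\ge r_0$ and all $k$, the image of $\Gamma(X,\LL^{\otimes r})$ in $\Mod(C)/J_k$ has finite index.
\end{thm}

\begin{thm}\label{general}
For any $X$ and ample $\LL$ there is an $r_0$ such that, for $r\geq r_0$, the following are equivalent.
\begin{enumerate}
\item For every $k$, the image of $\Gamma(X,\LL^{\otimes r})$ in $\Ac[V]/(\Ac[V]\cap J_k)$ has finite index.
\item This holds for $k=2$.
\item The cup product $\Lambda^2H^1(X,\QQ)\to H^2(X,\QQ)$ is injective, and its image does not contain $c_1(K_X\otimes\LL^{\otimes r})$.
\end{enumerate}
\end{thm}

These statements are narrower than those of \cite{B} in two places, and in both places the printed statement is false.

First, Theorem 1 of \cite{B} asserts the containment for all ample $\LL$, although its proof uses a proposition that assumes $\LL$ very ample. Proposition \ref{example} gives an ample counterexample.

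Second, Theorem 2 of \cite{B} asserts finite index modulo $J_k$ for every $X$ and $r\gg k$. Condition (3) fails for all $r$ if $X$ is an abelian surface, where the cup product is onto. It also fails if $X=B\times\PP^1$ with $g(B)\ge2$, where the cup product is not injective. The gap is in \cite[Proposition 13]{B}, which treats two subgroups as equal when they are only conjugate under $\II$.

Theorem \ref{general} proves Banerjee's second theorem for every $(X,\LL)$ for which it is true, and with $r_0$ independent of $k$. This uniformity strengthens \cite[Corollary 1]{B}, where the subgroup depends on $k$.

\begin{cor}\label{unusual}
Suppose that $\pi_1X$ is infinite and torsion-free and that $H^1(X,\QQ)=0$. For large $r$, the group $\Gamma(X,\LL^{\otimes r})$ has infinite index in $\Mod(C)$, while its image in every $\Mod(C)/J_k$ has finite index.
\end{cor}

\subsection{Vanishing cycles and the Torelli group}\label{background}

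We list the classical results that we use. The first two may be found in \cite{La} and \cite[Chapters 1--3]{V}.

\medskip\noindent\textbf{Lefschetz.} For ample $\LL$, the map $i_*:\pi_1C\to\pi_1X$ is onto, and $H=V\oplus W$ is a sum of symplectic subspaces. The monodromy fixes $V$ pointwise.

\medskip\noindent\textbf{Picard--Lefschetz, Zariski.} For very ample $\LL$, the monodromy group is generated by the twists about the vanishing cycles of a Lefschetz pencil. All vanishing cycles lie in one monodromy orbit. Each bounds a disc in $X$, its thimble, and their classes span $W$.

\medskip\noindent\textbf{Janssen} \cite[Theorem 2.5]{Ja}. Let $\Delta$ generate a lattice with a nondegenerate alternating form. Suppose that $\Delta$ is one orbit of the group generated by the transvections in its elements, and that $\langle\delta,\delta'\rangle=1$ for some $\delta,\delta'\in\Delta$. Then this group has finite index in the symplectic group of the lattice.

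\medskip\noindent\textbf{Johnson} \cite{J1,J2}. Let $g\ge3$ and let $\omega\in\Lambda^2H$ be the symplectic element. The group $\II$ is finitely generated, and the Johnson homomorphism induces an equivariant isomorphism
$$\tau:H_1(\II,\QQ)\to\uu:=\Lambda^3H/(\omega\wedge H).$$
The $\Sp(H)$-module $\uu$ is irreducible, being isomorphic to the primitive part $\Lambda_0^3H$. Suppose that a bounding pair $d,d'$ cobounds a genus one subsurface containing curves $a,b$ with $\langle a,b\rangle=1$, and orient $d$ as its boundary. Then, up to a universal sign,
\begin{equation}\label{bp}
\tau(T_dT_{d'}^{-1})=d\wedge a\wedge b .
\end{equation}

Further facts, needed only when $V\neq0$, are stated in Sections \ref{secA} and \ref{secirr}.

\subsection{Existing work}

Salter \cite{S} studied the monodromy for toric surfaces. Banerjee and Salter \cite{BS} showed that, for simply connected $X$ and sufficiently ample $\LL$, it is an $r$-spin mapping class group. That much deeper result implies Theorem \ref{regular} when $\pi_1X=1$, but it says nothing about Corollary \ref{unusual}.

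The argument in \cite{B} treats each $J_k/J_{k+1}$ separately. It uses singularities of growing complexity, the identification of their monodromy with framed mapping class groups, and a generation theorem for the Johnson filtration. We need none of these. The group $\II/J_k$ is nilpotent, so it is controlled by its abelianization. This principle is standard and underlies Hain's work on Torelli groups \cite{H2}. For Theorem \ref{regular} it leaves us to find one element of the monodromy group with $\tau\ne0$, and the star and chain relations supply one. The whole proof is Sections \ref{secelt} and \ref{secreg}.

From \cite{B} we keep the twisting argument for infinite index, the idea of planting a singularity, and the use of Janssen's theorem together with the irreducibility of $\uu$. Vanishing cycles of type $E_6$ are used for another purpose in \cite{S2}. The crossed homomorphisms in Sections \ref{secA} and \ref{secirr} are versions of Morita's \cite{Mo}. The last step of Proposition \ref{Wpart} is a variant of Schnell's theorem on the tube mapping \cite{Sc}.

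\section{Containment}

This section proves the first half of Theorem \ref{contain} and shows that ampleness alone is not enough.

\begin{prop}\label{cont}
If $\LL$ is very ample, then $\Gamma(X,\LL)\subseteq\Ac[i_*]$.
\end{prop}

\begin{proof}
Vanishing cycles bound discs in $X$, so we are done if they are nonseparating. Otherwise they all separate, and $\Gamma(X,\LL)\subseteq\II$. We may assume $g\geq2$, as $\II$ is trivial for $g\le1$. The period map of a Lefschetz pencil is then a single-valued holomorphic map from a punctured sphere to a bounded domain, so it is constant. By Torelli's theorem the smooth fibres are isomorphic, so $\Gamma(X,\LL)$ is finite. Since $\II$ is torsion-free, $\Gamma(X,\LL)$ is trivial.
\end{proof}

The next proposition is not used elsewhere.

\begin{prop}\label{example}
There is an ample, base point free $\LL$ with $\Gamma(X,\LL)\not\subseteq\Ac[i_*]$.
\end{prop}

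\begin{proof}
Let $E$ be an elliptic curve and $X=\mathrm{Sym}^2E$, a $\PP^1$-bundle over $E$. Let $\LL$ be the pullback of $\mathcal O(1)$ under the finite map $X\to\mathrm{Sym}^2\PP^1=\PP^2$ induced by $\wp$. For general $t\in E$, the pairs containing $t$ or $-t$ form a member of $|\LL|$. It consists of two sections of $X\to E$ meeting transversally at one point. So $g=2$, and $\Gamma(X,\LL)$ contains the twist about a separating curve $c$, each side of which maps isomorphically to $H_1(X,\ZZ)$ on first homology.

We use the hyperelliptic homomorphism $\Mod(C)\to\Mod(S^2,6\text{ points})$ \cite[Chapter 9]{FM}. The curve $c$ divides the six points into two triples, and $T_c$ maps to the square of the twist around a triple. Nonzero classes in $H_1(C,\ZZ/2)$ correspond to pairs of points. The kernel of the map to $H_1(X,\ZZ/2)$ is the graph of an isomorphism between the homologies of the two sides. Its nonzero elements are therefore three disjoint pairs, each with one point in each triple. Each generator of $\Ac[i_*]$ maps to a half-twist exchanging the points of one of these pairs.

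For a planar braid preserving each pair, take the winding number of $\prod(z_a-z_b)$, the product being over the twelve $\{a,b\}$ with $a$ and $b$ in different pairs. The kernel of $B_6\to\Mod(S^2,6\text{ points})$ is generated by the full twist and by the conjugates of the braid in which one strand encircles the others. These have winding numbers $12$ and $4$, so the winding number modulo $4$ is a homomorphism on mapping classes preserving each pair. It is $0$ on our half-twists and $2\cdot3\not\equiv0$ on $T_c$.
\end{proof}

\section{Infinite index}

One argument covers both hypotheses in the second half of Theorem \ref{contain}.

\begin{proof}[Proof of Theorem \ref{contain}]
The containment is Proposition \ref{cont}. Under either hypothesis on $X$ we have $g\ge1$, so $\Mod(C)$ is infinite. We may therefore assume that $\Ac[i_*]\neq1$, and pick a nonseparating curve $\alpha$ that is null-homotopic in $X$.

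The simple loops crossing $\alpha$ exactly once generate $\pi_1C$. Indeed, take standard generators with $a_1=\alpha$. Then $b_1$ is such a loop, and so is $xb_1$ or $x^{-1}b_1$ for every other generator $x$. As $i_*$ is onto, under either hypothesis one such loop $\beta$ has infinite order in $\pi_1X$.

A twist changes a loop by inserting conjugates of the twisting curve and its inverse. Hence every element of $\Ac[i_*]$ takes $\alpha$ to a curve that is null-homotopic in $X$. But $T_\beta^n(\alpha)\simeq\alpha\beta^{\pm n}$ is not null-homotopic in $X$ for $n\ne0$. So no nonzero power of $T_\beta$ lies in $\Ac[i_*]$.
\end{proof}

\section{$\Gamma(X,\LL^{\otimes r})$ contains a Torelli element with $\tau\ne0$}\label{secelt}

From now on $C\in|\LL^{\otimes r}|$ and $\Gamma=\Gamma(X,\LL^{\otimes r})$. ``Large $r$'' always refers to a bound depending only on $X$ and $\LL$, and includes very ampleness. Let $\bar\Gamma\subseteq\Sp(W)$ be the image of $\Gamma$.

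\begin{prop}\label{element}
For large $r$:
\begin{enumerate}
\item $\Gamma\subseteq\Ac[V]$, and $\bar\Gamma$ is an arithmetic subgroup of $\Sp(W)$. In particular it is Zariski dense and has finite index in the image of $\Ac[V]$.
\item There is an $f_0\in\Gamma\cap\II$ such that $\tau(f_0)$ is a nonzero element of $\Lambda^3_0W\subseteq\uu$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $p\in X$. For large $r$, the sections of $\LL^{\otimes r}$ realize all $4$-jets at $p$, and $\mathfrak m_p^5\otimes\LL^{\otimes r}$ is globally generated. By Bertini's theorem, some section with $4$-jet $x^3+y^4$ defines a curve that is smooth away from $p$. This curve has an $E_6$ singularity at $p$, and the nearby sections induce a versal deformation of it. The Milnor fibre of $E_6$ contains six vanishing cycles whose geometric intersection numbers are given by the $E_6$ diagram \cite{AC,PV}. Hence so does $C$. Their intersection matrix is nondegenerate, because the diagram is a tree with a perfect matching. So their classes in $W$ are linearly independent.

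It follows that all vanishing cycles are nonseparating, whence $\Gamma\subseteq\Ac[V]$. Two of them satisfy $\langle\delta,\delta'\rangle=1$, and $(T_\delta T_{\delta'})^3$ sends the class $\delta$ to $-\delta$. So the classes of oriented vanishing cycles form one orbit, and Janssen's theorem gives (1).

For (2), let $b$ be the curve at the trivalent vertex. Let $a_1,a_2,a_3$ be its neighbours, oriented so that $\langle a_i,b\rangle=1$. A regular neighbourhood of these four curves is a torus with three holes. For $(i,j,k)$ a cyclic permutation of $(1,2,3)$, let $d_i$ be the boundary curve between $a_j$ and $a_k$. Its class is $\pm(a_j-a_k)$, with a sign independent of $i$. A neighbourhood of $a_j\cup b\cup a_k$ has genus one and is bounded by $d_i$ and one other curve $d_i'$. The star relation \cite{G} and the chain relation \cite[Section 4.4]{FM} say that
$$(T_{a_1}T_{a_2}T_{a_3}T_b)^3=T_{d_1}T_{d_2}T_{d_3},\qquad (T_{a_j}T_bT_{a_k})^4=T_{d_i}T_{d_i'}.$$
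The left sides lie in $\Gamma$, and each $T_{d_i}$ commutes with all these twists. So $\Gamma$ contains
$$f_0=(T_{d_1}T_{d_2}T_{d_3})^2\prod_{i=1}^3(T_{d_i}T_{d_i'})^{-1}=\prod_{i=1}^3T_{d_i}T_{d_i'}^{-1},$$
a product of three bounding pair maps. By \eqref{bp},
$$\pm\tau(f_0)=\sum_{\rm cyclic}(a_j-a_k)\wedge a_j\wedge b=(a_1-a_3)\wedge(a_2-a_3)\wedge b.$$
The three factors are independent and pairwise orthogonal vectors of $W$, so their product is nonzero and primitive.
\end{proof}

\section{Finite index in the quotients when $V=0$}\label{secreg}

Let $\II=\II_1\supseteq\II_2\supseteq\cdots$ be the lower central series. Since $[J_k,J_l]\subseteq J_{k+l}$, we have $\II_k\subseteq J_k$. Put $\gf_j=(\II_j/\II_{j+1})\otimes\QQ$. Commutators make $\bigoplus\gf_j$ a graded Lie algebra generated by $\gf_1=\uu$. For a subgroup $G\subseteq\Mod(C)$, let $\gf_j(G)\subseteq\gf_j$ be the span of $G\cap\II_j$. These spaces form a Lie subalgebra.

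\begin{lem}\label{index}
Let $G\subseteq G'\subseteq\Mod(C)$. Suppose that the image of $G$ in $\Sp(H)$ has finite index in that of $G'$, and that $\gf_j(G)=\gf_j(G')$ for all $j$. Then the image of $G$ in $G'/(G'\cap J_k)$ has finite index for all $k$.
\end{lem}

\begin{proof}
Each $\II_j/\II_{j+1}$ is a finitely generated abelian group, so $G\cap\II_j$ has finite index image in $(G'\cap\II_j)/(G'\cap\II_{j+1})$. The index of $G$ in $G'$ modulo $\II_k$ is at most the product of these indices for $j<k$ and the index in $\Sp(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
Here $W=H$. By Proposition \ref{element}, the subspace $\gf_1(\Gamma)\subseteq\uu$ is nonzero and invariant under a Zariski dense subgroup of $\Sp(H)$. Since $\uu$ is irreducible, $\gf_1(\Gamma)=\gf_1$. Since $\gf_1$ generates, $\gf_j(\Gamma)=\gf_j$ for all $j$. Apply Lemma \ref{index} with $G'=\Mod(C)$.
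\end{proof}

Corollary \ref{unusual} follows from Theorems \ref{contain} and \ref{regular}.

\section{The groups $\Ac[V]$ and the Johnson homomorphism}\label{secA}

The rest of the paper proves Theorem \ref{general}. This section reduces it to a question about $\tau$. We take $r$ so large that $\dim W\ge24$.

Let $\af\subseteq\uu$ be the sum of the nontrivial irreducible $\Sp(W)$-submodules. Since transvections generate $\Sp(W)$, the space $\af$ is spanned by the subspaces $(T_w-1)\uu$ for $w\in W$.

\begin{prop}\label{tauA}
$\gf_1(\Ac[V])=\af$.
\end{prop}

\begin{proof}
Let $a$ be a nonseparating curve with class in $W$, and let $h\in\II$. Then $[T_a,h]=T_aT_{h(a)}^{-1}$ lies in $\Ac[V]\cap\II$, and $\tau([T_a,h])=(T_a-1)\tau(h)$. These elements span $\af$.

Conversely, fix a mapping class $\sigma$ acting as $-1$ on $H$, and put $\mu(f)=\tau([f,\sigma])$. Then $\mu(ff')=\mu(f)+f\mu(f')$, and $\mu=2\tau$ on $\II$. Given $a$, write $\sigma=h\sigma_a$, where $\sigma_a$ is a hyperelliptic involution preserving $a$ and $h\in\II$. As $\sigma_a$ commutes with $T_a$, we get $\mu(T_a)=\tau([T_a,h])\in\af$. Hence $\mu(\Ac[V])\subseteq\af$.
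\end{proof}

\begin{prop}\label{generate}
The Lie subalgebra generated by $\af$ contains $\gf_j$ for all $j\geq2$.
\end{prop}

\begin{proof}
We abbreviate $x_1\wedge x_2\wedge x_3$ to $x_1x_2x_3$. First, $[x_1x_2x_3,y_1y_2y_3]=0$ whenever the six vectors are independent and all $\langle x_i,y_j\rangle$ vanish. To see this, note that the kernel of the bracket $\uu\otimes\uu\to\gf_2$ is invariant under $\Sp_{2g}(\ZZ)$, hence under $\Sp(H)$. By Witt's theorem we may then assume that the $x_i$ and the $y_j$ lie in the homology of two disjoint genus three subsurfaces, each with one boundary component. The Torelli group of such a subsurface $S$ maps onto $\Lambda^3H_1(S)$ \cite{J1}, and mapping classes with disjoint supports commute.

Now let $x_i,y_j\in H$ be arbitrary. Choose a $12$-dimensional symplectic subspace of $W$ orthogonal to all six vectors, with symplectic basis $e_1,f_1,\dots,e_6,f_6$. Put $x_i'=e_i$ and $y_j'=e_{j+3}-\sum_{i\le3}\langle x_i,y_j\rangle f_i$. For $t\in\QQ^\times$, the first paragraph shows that
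$$\bigwedge_i(x_i+tx_i')=\sum_{m=0}^3t^mx^{(m)}\quad\text{and}\quad\bigwedge_j(y_j+t^{-1}y_j')=\sum_{m=0}^3t^{-m}y^{(m)}$$
have zero bracket. The coefficient of $t^0$ gives
$$[x_1x_2x_3,y_1y_2y_3]=-\sum_{m=1}^3[x^{(m)},y^{(m)}].$$
For $m\ge1$, each monomial of $x^{(m)}$ or $y^{(m)}$ has the form $wzz'$ with $w\in W$ orthogonal to $z$ and $z'$. It equals $\pm(T_w-1)(w^*zz')$, where $\langle w^*,w\rangle=1$, so it lies in $\af$. Thus $\gf_2=[\af,\af]$.

Finally, suppose that $\gf_j=[\af,\gf_{j-1}]$. Since $[\gf_1,\af]\subseteq[\af,\af]$, the Jacobi identity gives
$$\gf_{j+1}=[\gf_1,\gf_j]\subseteq[[\af,\af],\gf_{j-1}]+[\af,\gf_j]\subseteq[\af,\gf_j].$$
The proposition follows by induction.
\end{proof}

\section{Finite index in the quotients in general}\label{secirr}

Put $\nf=\gf_1(\Gamma)$. By Propositions \ref{element} and \ref{tauA}, it is an $\Sp(W)$-submodule of $\af$. We now decide when $\nf=\af$. Up to trivial summands,
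$$\Lambda^3H\cong\Lambda^3_0W\ \oplus\ (V\otimes\Lambda^2_0W)\ \oplus\ \big((\Lambda^2V\oplus\QQ\omega)\otimes W\big).$$
So $\nf=\af$ exactly when no nonzero equivariant map from $\uu$ to $\Lambda^3_0W$, $\Lambda_0^2W$ or $W$ kills $\nf$. The element $f_0$ rules out $\Lambda^3_0W$. We treat the other two modules in turn.

We use Raghunathan's vanishing theorem \cite{R}, \cite[Chapter IX]{Ma}: if $\dim W\ge4$, then the first cohomology of an arithmetic subgroup of $\Sp(W)$ with coefficients in a finite-dimensional rational representation is zero. It applies to $\bar\Gamma$.

Let $*\in C$ be a base point of a Lefschetz pencil containing $C$, and put $\pi=\pi_1(C,*)$. Let $U_*$ be the space of smooth members through $*$, and let $\Gamma_*\subseteq\Mod(C,*)$ be its monodromy group. Since $U_*$ contains the smooth members of the pencil, $\Gamma_*$ maps onto $\Gamma$.

On the pointed Torelli group $\II_*$, the map $\tau$ lifts to an isomorphism $\tau_*:H_1(\II_*,\QQ)\to\Lambda^3H$, and point-pushing maps span $\omega\wedge H$. Up to universal signs, $\tau_*$ has two descriptions \cite{J1,J2,J3,H1}.
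\begin{itemize}
\item For $x\in\pi$, the class of $f(x)x^{-1}$ in $([\pi,\pi]/[\pi,[\pi,\pi]])\otimes\QQ=\Lambda^2H/\QQ\omega$ is the contraction of $\tau_*(f)$ with $[x]$.
\item Let $M_f$ be the mapping torus. For $\alpha\in H^1(C,\QQ)$, let $\tilde\alpha$ be the extension to $M_f$ that vanishes on the circle traced by $*$. Then $\langle\tau_*(f),\alpha\wedge\beta\wedge\gamma\rangle=\int_{M_f}\tilde\alpha\tilde\beta\tilde\gamma$.
\end{itemize}

\subsection{The module $\Lambda_0^2W$}

\begin{lem}\label{node}
For large $r$, the following hold.
\begin{enumerate}
\item $H_1(\Gamma_*,\QQ)=0$.
\item For each nonzero $v\in V$ there are a based vanishing cycle $\delta\in\pi$ with $T_\delta\in\Gamma_*$, and elements $f\in\Gamma_*$ and $\gamma\in\pi$, such that $f(\delta)=\gamma\delta\gamma^{-1}$ and $\langle v,\gamma\rangle\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the pairs $(s,p)$, where $p\neq *$ and $s$ is a section that vanishes at $*$ and is singular at $p$. For large $r$ they form a vector bundle $Z$ over $X\setminus\{*\}$. The members singular at $*$ have codimension two among the members through $*$. As $Z$ is irreducible, $U_*$ is the complement of an irreducible hypersurface in a projective space. So $H_1(U_*,\ZZ)$ is finite, which proves (1).

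The pairs for which $p$ is a node and is the only singular point form a Zariski open set $Z^\circ\subseteq Z$. The pencil shows that it is nonempty. Hence $\pi_1Z^\circ$ maps onto $\pi_1Z=\pi_1X$. Choose a loop $(s_\theta,p_\theta)$ in $Z^\circ$ such that $v$, viewed in $H^1(X,\QQ)$, is nonzero on the loop $p_\theta$. Choose a loop of sections $h_\theta$ with $h_\theta(*)=0$ and $h_\theta(p_\theta)\ne0$; this is possible because at each point these conditions define a connected set.

For small $\epsilon$, the sections $s_\theta+\epsilon h_\theta$ give a loop in $U_*$, and each of its curves has a vanishing cycle $\delta_\theta$ close to $p_\theta$. Let $f$ be the monodromy of this loop traversed twice. It preserves the oriented curve $\delta=\delta_0$. Base $\delta$ by an arc from $*$. Under transport one end of the arc stays at $*$ and the other follows $p_\theta$. So $f(\delta)=\gamma\delta\gamma^{-1}$, where $\gamma$ is homologous in $X$ to $\pm2$ times the loop $p_\theta$.
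\end{proof}

\begin{prop}\label{L2part}
No nonzero equivariant map $\uu\to\Lambda_0^2W$ kills $\nf$.
\end{prop}

\begin{proof}
Such a map is given by contracting the $V\otimes\Lambda^2W$ component with a nonzero $v\in V$ and discarding the multiple of $\omega|_W$. Suppose that it kills $\nf$.

Give $H\times(\Lambda^2H/\QQ\omega)$ the product $(x,a)(y,b)=(x+y,a+b+\frac12x\wedge y)$. Sending each standard generator $x$ of $\pi$ to $([x],0)$ defines a homomorphism $x\mapsto([x],\ell(x))$. Define $m:\pi\to W$ by composing $\ell$ with the $\Gamma$-equivariant map
$$x\wedge y\mapsto\langle v,x\rangle y_W-\langle v,y\rangle x_W,$$
where the subscript denotes projection to $W$. This map kills $\omega$. On $K=\{x\in\pi:[x]\in W\}$ the function $m$ is additive, and
\begin{equation}\label{conj}
m(\gamma x\gamma^{-1})=m(x)+\langle v,\gamma\rangle[x]\qquad(x\in K,\ \gamma\in\pi).
\end{equation}

For $f\in\Gamma_*$, the function $x\mapsto m(fx)-fm(x)$ is additive on all of $\pi$. On $K$ it therefore equals $c(f)(f[x])$ for a unique $c(f)\in\mathrm{End}(W)$, and $c(ff')=c(f)+fc(f')f^{-1}$.

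For $f\in\Gamma_*\cap\II_*$, the first description of $\tau_*$ shows that $\pm c(f)$ is the contraction of $\tau_*(f)$ with $v$, projected to $\Lambda^2W\subseteq\mathrm{End}(W)$. By our assumption it is a scalar. But the trace of $c$ is a homomorphism $\Gamma_*\to\QQ$, so it vanishes by Lemma \ref{node}(1). Thus $c$ vanishes on $\Gamma_*\cap\II_*$ and descends to $\bar\Gamma$, where it is a coboundary. After adding a linear function of $[x]$ to $m|_K$, which preserves additivity and \eqref{conj}, we have
$$m(fx)=fm(x)\qquad(f\in\Gamma_*,\ x\in K).$$

Take $\delta,f,\gamma$ from Lemma \ref{node}(2), and take $x\in K$ with $\langle x,\delta\rangle\neq0$. The loop $T_\delta(x)$ is the product of $x$ with conjugates of $\delta^{\pm1}$, with exponent sum $\pm\langle x,\delta\rangle$. By \eqref{conj},
$$m(T_\delta x)-m(x)\in\pm\langle x,\delta\rangle m(\delta)+\QQ[\delta].$$
The left side equals $(T_\delta-1)m(x)$, which lies in $\QQ[\delta]$. So $m(\delta)\in\QQ[\delta]$, and $f$ fixes $m(\delta)$. Then
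$$m(\delta)=m(f\delta)=m(\delta)+\langle v,\gamma\rangle[\delta],$$
a contradiction.
\end{proof}

\subsection{The module $W$}

The equivariant maps $\Lambda^3H\to W^*\cong W$ correspond bijectively to the pairs $(\eta,s)\in\Lambda^2V\oplus\QQ$, by
$$\lambda_{\eta,s}(x)(w)=\langle x,(\eta+s\omega)\wedge w\rangle.$$
Identify $V$ with $H^1(X,\QQ)$, write $\cup$ for the cup product on $\Lambda^2V$, and put
$$\kappa=c_1(K_X\otimes\LL^{\otimes r}),\qquad \xi=\cup(\eta)+\tfrac s2\kappa\in H^2(X,\QQ).$$

\begin{prop}\label{Wpart}
The map $\lambda_{\eta,s}$ descends to $\uu$ and kills $\nf$ if and only if $\xi=0$.
\end{prop}

\begin{proof}
For $f\in\II_*$, let $\tilde\eta,\tilde\omega\in H^2(M_f,\QQ)$ be obtained from $\eta,\omega$ by extending each factor and multiplying. Let $e$ be the Euler class of the vertical tangent bundle. If $f$ pushes $*$ along a loop, then $M_f=C\times S^1$ and $\tilde\alpha=\alpha-\alpha(\gamma)d\theta$, where $\gamma$ is that loop, suitably oriented. For $w\in W$ this gives
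\begin{gather*}
\int\tilde\eta\tilde w=-(\cup(\eta)\cdot C)\,w(\gamma),\qquad\int\tilde\omega\tilde w=-(g-1)\,w(\gamma),\\
\int e\,\tilde w=(2g-2)\,w(\gamma).
\end{gather*}
Since $\kappa\cdot C=2g-2$, the map $\lambda_{\eta,s}$ kills $\omega\wedge H$ exactly when $\xi\cdot C=0$. We assume this from now on.

As $\alpha$ ranges over $H$, both $\int\tilde\omega\tilde\alpha$ and $\int e\,\tilde\alpha$ define equivariant homomorphisms $\II_*\to H^*$. They are proportional, because $H$ occurs once in $\Lambda^3H$. The computation above gives the ratio, so $\int\tilde\omega\tilde\alpha=-\frac12\int e\,\tilde\alpha$ on all of $\II_*$. (This is Johnson's formula for the Chillingworth class \cite{J1}.)

A loop in $U_*$ with monodromy $f\in\II_*$ gives a map $F:M_f\to X$ that collapses the circle traced by $*$. So $\tilde v=F^*v$ for $v\in V$, and $e=-F^*\kappa$ by adjunction. Therefore
\begin{equation}\label{tube}
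\lambda_{\eta,s}(\tau_*f)(w)=\pm\int_{M_f}F^*\xi\cup\tilde w.
\end{equation}
If $\xi=0$, it follows that $\lambda_{\eta,s}$ kills $\nf$.

Conversely, suppose that \eqref{tube} always vanishes. The group $\pi_1U_*$ acts on the exact sequence
$$0\to H_2(X,\QQ)/\QQ[C]\to H_2(X,C;\QQ)\xrightarrow{\ \partial\ }W\to0,$$
trivially on the left term. Extend $\xi$ from the left term to a functional $\psi$ on the middle term. For $u\in\pi_1U_*$, the number $\psi(uz-z)$ depends only on $\partial z$, and this defines a cocycle on $\pi_1U_*$ with values in $W^*$.

If $u$ has Torelli monodromy, then $uz-z$ is the surface swept out by $w=\partial z$, closed up in the fibre. Up to sign and multiples of $[C]$, this is the image under $F$ of the Poincar\'e dual of $\tilde w$. So $\psi(uz-z)=0$ by \eqref{tube}. The cocycle thus descends to $\bar\Gamma$, where it is a coboundary. Hence we can choose $\psi$ to be invariant.

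A meridian with vanishing cycle $\delta$ and thimble $D$ acts by $z\mapsto z\pm\langle\partial z,\delta\rangle D$. As $\delta\neq0$ in $W$, invariance forces $\psi(D)=0$. The thimbles of the pencil span $H_2(X,C;\QQ)$. Indeed, a relative cycle can be moved off another smooth member $C'$ of the pencil, since $C'$ is connected and meets $C$; and $X\setminus C'$ is obtained, up to homotopy, by attaching the thimbles to $C\setminus C'$ \cite{La}. So $\psi=0$, and hence $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By Propositions \ref{element}(2), \ref{L2part} and \ref{Wpart}, we have $\nf=\af$ exactly when no nonzero pair $(\eta,s)$ has $\xi=0$. This is condition (3).

Clearly (1) implies (2). If (2) holds, then $\tau(\Gamma\cap\II)$ has finite index in $\tau(\Ac[V]\cap\II)$. So $\nf=\af$ by Proposition \ref{tauA}, and (3) holds.

If (3) holds, then $\gf_1(\Gamma)=\af=\gf_1(\Ac[V])$. For $j\geq2$, Proposition \ref{generate} gives $\gf_j(\Gamma)=\gf_j=\gf_j(\Ac[V])$. Now (1) follows from Proposition \ref{element}(1) and Lemma \ref{index}.
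\end{proof}

\end{document}
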